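\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\title[Leaf-reconstructibility of level-4 networks]{A short proof of leaf-reconstructibility for level-4 phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phylogenetic networks are leaf-labelled graphs that describe the evolution of a set of species. Van Iersel and Moulton proved that an unrooted binary level-4 network with five or more leaves is determined by two of its leaf-deleted subnetworks. Their proof treats the possible underlying generators one at a time. Here we give a short, self-contained proof that needs no list of generators. We regard the leaves as the edges of an auxiliary graph and show that, apart from two elementary cases, this graph consists of cycles and at most one path. The two leaves to delete can then be read off from it. The same argument applies to every binary level-$k$ network with at least $\max\{5,2k-3\}$ leaves.
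\end{abstract}

\maketitle

\section{Introduction}

When species exchange genetic material, their history may be better described by a phylogenetic network than by a tree (see e.g.~\cite{huson}). Large networks are hard to infer directly, so one would like to assemble them from networks on fewer species. This can only succeed if the smaller networks determine the large one.

Van Iersel and Moulton~\cite{vIM} studied this question for unrooted networks, in a form modelled on the graph reconstruction conjecture~\cite{bh77}. A network with leaf set~$X$ has an \emph{$X$-deck}, consisting of the subnetworks obtained by removing one leaf, and it is \emph{leaf-reconstructible} if this deck determines it. Their main theorem says that \emph{every binary level-4 network with at least five leaves is determined by at most two elements of its $X$-deck}. For $k\geq2$, they also showed that a binary level-$k$ network with at least $6k-5$ leaves is leaf-reconstructible. Some restriction on the level is needed, since Erd\H{o}s, van Iersel and Jones~\cite{EvIJ} later found binary networks with any number $n\geq 4$ of leaves that are not leaf-reconstructible.

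The only proof of the level-4 theorem that we know of is the original one. It passes from trees to networks with a nontrivial cut-edge, and then proves four lemmas on special configurations of leaves. Finally, it examines the placements of leaves on each of the eight cubic multigraphs, or \emph{generators}, of levels 2, 3 and~4. In this paper we replace that examination by a count. A level-4 generator has six vertices, and five leaves on it define a graph with five edges on these vertices. Either this graph has a vertex of degree at least three, or it consists of cycles and at most one path. In each situation two suitable leaves are easy to find. Since only the count matters, we obtain the theorem for all binary level-$k$ networks with at least $\max\{5,2k-3\}$ leaves.

Several ingredients come from earlier work. The use of incompatible splits and the gluing step in Theorem~\ref{thm:decomp} are taken from~\cite[Section~4]{vIM}. The first two cases of Lemma~\ref{lem:exists} correspond to the lemmas in~\cite{vIM} on 3-chains and on pairwise incident edges. Aligning two subgraphs along a common part with little symmetry is a classical device in graph reconstruction~\cite{b90,muller}, and Lemma~\ref{lem:good} is a version for networks of a criterion of Farhadian~\cite[Section~6]{farhadian}. We prove everything that we use.

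The paper is organized as follows. Sections~\ref{sec:prelim} and~\ref{sec:deck} contain the definitions. In Section~\ref{sec:decomp} we deal directly with networks that have a nontrivial cut-edge, and in Section~\ref{sec:simple} with the remaining binary networks. We deduce the main theorem in Section~\ref{sec:low} and close with some open questions in Section~\ref{sec:discuss}.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows~\cite{vIM}. Throughout, $X$ is a finite set of size $n\geq5$. We write $A-x$ for $A\setminus\{x\}$ and $A+x$ for $A\cup\{x\}$. A \emph{blob} of a graph is a maximal 2-connected subgraph with more than one edge.

\begin{definition}
A \emph{(phylogenetic) network} on~$X$ is a connected graph, without loops, parallel edges or degree-2 vertices, whose set of leaves is~$X$ and in which contracting all blobs produces a tree with leaf set~$X$ and no degree-2 vertices. It is \emph{binary} if all its degrees are 1 or~3. It is \emph{level-$k$} if every blob $(V,E)$ satisfies $|E|-|V|+1\leq k$.
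\end{definition}

An \emph{equivalence} between two leaf-labelled multigraphs is a bijection between their vertex sets that fixes every leaf and preserves the number of edges between any two vertices. We write $N\sim M$ if there is one. An \emph{automorphism} of a leaf-labelled multigraph is an equivalence from it to itself.

Removing a cut-edge from a network leaves two components, the \emph{sides} of the edge. Their leaves form a bipartition $A|B$ of~$X$, the \emph{split} induced by the edge. The cut-edges are the edges of the tree in the definition, so $A$ and~$B$ are nonempty and different cut-edges induce different splits. A cut-edge is \emph{nontrivial} if it is not incident to a leaf, or equivalently if $|A|,|B|\geq2$. A network with such an edge is \emph{decomposable}.

Given two cut-edges of a connected multigraph, some side of the first is disjoint from some side of the second. Hence no two splits of a network are \emph{incompatible}, where this means that each part of one meets each part of the other.

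\section{$X$-decks and leaf-reconstructibility}\label{sec:deck}

Let $N$ be a network on~$X$ and $x\in X$. We obtain the multigraph~$N_x$ by deleting~$x$ and suppressing its neighbour if that vertex now has degree~2. The splits of~$N_x$ are precisely the splits of~$N$, other than $\{x\}|X-x$, with~$x$ removed. To \emph{attach} $x$ to an edge is to subdivide the edge and join~$x$ to the new vertex.

\begin{definition}
For $U\subseteq X$, a \emph{$U$-reconstruction} of~$N$ is a network~$M$ on~$X$ that has as many vertices as~$N$ and satisfies $M_x\sim N_x$ for all $x\in U$. If all such~$M$ are equivalent to~$N$, then $N$ is \emph{$U$-reconstructible}. The least size of a set~$U$ with this property is the \emph{leaf-reconstruction number} of~$N$.
\end{definition}

Note that $M$ is not assumed to be binary or to have the same level as~$N$.

\section{Decomposable networks}\label{sec:decomp}

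The networks in this section may have any level and need not be binary.

\begin{theorem}\label{thm:decomp}
A decomposable network with at least five leaves has leaf-reconstruction number at most~2.
\end{theorem}
\begin{proof}
Let $A|B$ be a split of such a network~$N$ with $|A|\geq3$ and $|B|\geq2$. For distinct $x,x'\in A$, the bipartitions $A-x\,|\,B+x$ and $A-x'\,|\,B+x'$ are incompatible. So we can choose $x\in A$ such that $A-x\,|\,B+x$ is not a split of~$N$. Take any $y\in B$, and let $M$ be an $\{x,y\}$-reconstruction of~$N$.

We first show that $A|B$ is a split of~$M$. If not, then $M$ has the split $A-x\,|\,B+x$, because $M_x\sim N_x$ has the split $A-x\,|\,B$. Then $N_y\sim M_y$ has the split $A-x\,|\,B+x-y$, and so $N$ has one of the splits
\[
A-x\,|\,B+x\qquad\text{and}\qquad A-x+y\,|\,B+x-y.
\]
The first is excluded by the choice of~$x$, and the second is incompatible with $A|B$.

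Let $N^A$ and~$N^B$ be the sides of the cut-edge of~$N$ inducing $A|B$, each rooted at its endpoint of that edge. Define $M^A$ and~$M^B$ likewise. Consider those sides of cut-edges of~$N_x$ whose leaf set is~$B$. Any two of them meet, as do their complements, so they are nested. One of them is~$N^B$. It is the smallest, since a smaller one would give a second cut-edge of~$N$ inducing $A|B$. The same holds for $M^B$ in~$M_x$. Hence an equivalence from $N_x$ to~$M_x$ maps $N^B$ onto~$M^B$ and root to root. In the same way, an equivalence from $N_y$ to~$M_y$ maps $N^A$ onto~$M^A$ and root to root. Together these two maps give $N\sim M$.
\end{proof}

\section{Simple networks}\label{sec:simple}

In this section $N$ is a binary network on~$X$ that is not decomposable. Such networks are called \emph{simple}. Deleting the leaves of~$N$ gives a connected graph~$K$ without cut-edges, which has more than one vertex because $n>3$. All degrees in~$K$ are therefore 2 or~3, and $K$ is the only blob of~$N$. The degree-2 vertices of~$K$ are the neighbours~$\hat x$ of the leaves~$x$, and these are distinct. Let $W$ be the set of degree-3 vertices of~$K$. Then $K$ has $n+|W|$ vertices and $n+\frac32|W|$ edges. Thus $|W|$ is even, and
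\begin{equation}\label{eq:count}
|W|\leq 2k-2\quad\text{if $N$ is level-$k$.}
\end{equation}

The \emph{position} $P(x)$ of a leaf~$x$ is the set of the two neighbours of~$\hat x$ in~$K$. Two leaves $x$ and~$y$ are \emph{apart} if $\hat x$ and~$\hat y$ are not adjacent and $P(x)\neq P(y)$. In that case, $N$ arises from $N_{xy}=(N_x)_y$ by attaching $x$ and~$y$ to edges with endpoints $P(x)$ and~$P(y)$, respectively.

\begin{definition}
A pair of leaves $(x,y)$ is \emph{good} if $x$ and~$y$ are apart and every automorphism of~$N_{xy}$ maps $P(x)$ to itself.
\end{definition}

\begin{lemma}\label{lem:good}
If $(x,y)$ is good, then $N$ is $\{x,y\}$-reconstructible.
\end{lemma}
\begin{proof}
Let $M$ be an $\{x,y\}$-reconstruction, and identify $M_x$ with~$N_x$. As $M$ has two more vertices than~$N_x$, it arises by attaching~$x$ to an edge~$g$ of~$N_x$. In turn, $N_x$ arises by attaching~$y$ to an edge~$f$ of~$N_{xy}$ with endpoints~$P(y)$. So $M_y$ arises by attaching~$x$ to an edge~$h$ of~$N_{xy}$, where $h=f$ if $g$ is incident to~$\hat y$, and $h=g$ otherwise.

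An equivalence from $N_y$ to~$M_y$ restricts to an automorphism of~$N_{xy}$ that takes $P(x)$ to the set of endpoints of~$h$. Since $(x,y)$ is good, this set is~$P(x)$, which differs from~$P(y)$. Hence $h\neq f$, and so $g=h$. Thus both $M$ and~$N$ arise from~$N_x$ by attaching~$x$ to an edge with endpoints~$P(x)$, and $M\sim N$.
\end{proof}

It remains to find a good pair. If $W\neq\emptyset$, then suppressing the degree-2 vertices of~$K$ gives a connected 3-regular multigraph~$G$ on~$W$, the \emph{generator} of~$N$. It has no cut-edges and hence no loops. A leaf~$x$ \emph{lies on} the edge of~$G$ that is subdivided by~$\hat x$, and the two endpoints of that edge are the \emph{ends} of~$x$. A leaf is \emph{solitary} if no other leaf lies on its edge.

\begin{definition}
The \emph{leaf graph}~$\Lambda$ is the multigraph with vertex set~$W$ and edge set~$X$ in which each leaf joins its two ends (see Figure~\ref{fig:leafgraph}).
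\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,thick]
\begin{scope}
\draw (0,2)--(1,1)--(0,0)--cycle;
\draw (4,2)--(3,1)--(4,0)--cycle;
\draw (0,2)--(4,2) (1,1)--(3,1) (0,0)--(4,0);
\draw (0,1)--(-.6,1) node[left] {$x$};
\draw (.5,.5)--(1.1,.4) node[right] {$y$};
\draw (2,1)--(2,1.5) node[right] {$a$};
\draw (4,1.33)--(4.6,1.33) node[right] {$b$};
\draw (4,.67)--(4.6,.67) node[right] {$c$};
\foreach \p in {(0,1),(-.6,1),(.5,.5),(1.1,.4),(2,1),(2,1.5),(4,1.33),(4.6,1.33),(4,.67),(4.6,.67)} \fill \p circle (.07);
\foreach \p in {(0,2),(1,1),(0,0),(4,2),(3,1),(4,0)} \draw[fill=white] \p circle (.11);
\node at (2,-.7) {$N$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw (0,2)-- node[left] {$x$} (0,0)-- node[below right] {$y$} (1,1)-- node[above] {$a$} (3,1);
\draw (4,2) to[bend right=25] node[left] {$b$} (4,0);
\draw (4,2) to[bend left=25] node[right] {$c$} (4,0);
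\foreach \p in {(0,2),(1,1),(0,0),(4,2),(3,1),(4,0)} \draw[fill=white] \p circle (.11);
\node at (2,-.7) {$\Lambda$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:leafgraph} A simple level-4 network and its leaf graph, with the vertices of~$W$ in white. The pair $(x,y)$ is good, because the ends of~$x$ are the only vertices of~$\Lambda$ not covered by $a$, $b$ and~$c$.}
\end{figure}

If $x$ and~$y$ lie on different edges of~$G$, then $\hat x$ and~$\hat y$ are not adjacent and $P(x)\cap P(y)\subseteq W$. This gives the following.

\begin{observation}\label{obs:apart}
Two leaves that are not apart either lie on the same edge of~$G$, or are both solitary and have the same ends. In particular, leaves with different pairs of ends are apart.
\end{observation}

\begin{lemma}\label{lem:fix}
Suppose that $W\neq\emptyset$ and that $x$ and~$y$ are apart. Let $\sigma$ be an automorphism of~$N_{xy}$, and let $a,b\in X\setminus\{x,y\}$ be distinct. Then $\sigma$ restricts to an automorphism of~$G$, and the following hold.
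\begin{itemize}
\item[(i)] The pair of ends of~$a$ is mapped to itself.
\item[(ii)] If $a$ and~$b$ lie on the same edge, then both their ends are fixed.
\item[(iii)] If $a$ and~$b$ have exactly one common end~$v$, then $v$ and all its neighbours in~$G$ are fixed.
\item[(iv)] If $\sigma$ fixes both ends of~$x$, or if $x$ is solitary and $\sigma$ swaps its ends, then $\sigma(P(x))=P(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
The map~$\sigma$ fixes~$\hat z$ for every leaf $z\neq x,y$. So it permutes~$W$ and acts on the subdivision of~$G$ contained in~$N_{xy}$. The subdivided edge containing~$\hat a$ is mapped to itself, and it cannot be reversed if it also contains~$\hat b$. This proves (i) and~(ii). In~(iii), part~(i) shows that $v$ and the other ends of $a$ and~$b$ are fixed. As $v$ has at most one further neighbour, that is fixed too. For~(iv), each element of~$P(x)$ is an end of~$x$ or a vertex~$\hat z$ with $z\neq x,y$, and $P(x)$ is the pair of ends of~$x$ when $x$ is solitary.
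\end{proof}

\begin{lemma}\label{lem:exists}
If $|W|\leq n+1$, then $N$ has a good pair.
\end{lemma}
\begin{proof}
In each case we assume that the earlier cases do not apply. The labels (i)--(iv) refer to Lemma~\ref{lem:fix}.

\emph{Case 1: $P(x)=\{\hat a,\hat b\}$ for some leaves $a,b,x$.} Let $y$ be any other leaf. Then $P(y)\neq P(x)$, as otherwise $K$ would be a 4-cycle and $n=4$. So $x$ and~$y$ are apart. Every automorphism of~$N_{xy}$ fixes $\hat a$ and~$\hat b$, so $(x,y)$ is good.

From now on $W\neq\emptyset$, and at most two leaves lie on each edge of~$G$. Moreover, no three solitary leaves have the same ends, as otherwise $G$ would consist of three parallel edges and $n=3$. By Observation~\ref{obs:apart}, each leaf is therefore apart from all but at most one of the other leaves.

\emph{Case 2: some vertex~$v$ has degree at least~3 in~$\Lambda$.} If two of the leaves with end~$v$ have different pairs of ends, call them $a$ and~$b$. Otherwise, the leaves with end~$v$ are not all solitary, and we let $a$ and~$b$ be two that lie on the same edge. Let $x$ be a third leaf with end~$v$. Since $n\geq5$, some leaf $y\notin\{a,b,x\}$ is apart from~$x$. By (iii) or~(ii), respectively, every automorphism of~$N_{xy}$ fixes both ends of~$x$. So $(x,y)$ is good by~(iv).

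From now on the components of~$\Lambda$ are cycles and paths, where two parallel edges count as a cycle and an isolated vertex counts as a path. The number of paths is $|W|-n\leq1$. Below, $x$ and~$y$ always have different pairs of ends and so are apart, and $\sigma$ denotes an automorphism of~$N_{xy}$.

\emph{Case 3: $\Lambda$ has a cycle~$C$ of length at least~3.} If some leaf~$y$ is not an edge of~$C$, let $x$ be an edge of~$C$. By~(iii), $\sigma$ fixes every vertex of the path $C-x$, so $(x,y)$ is good by~(iv).

Otherwise $C$ has $n\geq5$ vertices, and at most one vertex of~$W$ is outside~$C$. Choose a vertex~$w$ of~$C$ all of whose neighbours in~$G$ belong to~$C$. This is possible because the outside vertex has at most three neighbours. Let $v$ be next to~$w$ on~$C$, and let $x$ and~$y$ be the two edges of~$C$ at~$v$. By~(iii), $\sigma$ fixes every vertex of $C-v$. Now $\sigma(v)$ is a neighbour of~$w$ and hence belongs to~$C$, so $\sigma(v)=v$. Again $(x,y)$ is good by~(iv).

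\emph{Case 4: some component~$Q$ of~$\Lambda$ is a path.} All other components have two vertices and $|W|$ is even, so $Q$ has an odd number of edges. Let $x$ be its first edge. Let $y$ be its second edge if it has at least three, and any other leaf if it has only one. Then the ends of~$x$ are exactly the vertices of~$W$ that are not an end of any leaf in $X\setminus\{x,y\}$. By~(i), $\sigma$ maps this pair to itself. No other leaf has the same ends as~$x$, so $x$ is solitary and $(x,y)$ is good by~(iv).

\emph{Case 5: every component of~$\Lambda$ is a cycle of length~2.} There are at least three components, since $n\geq5$. As $G$ is connected, two of them, with vertex sets $\{u,u'\}$ and $\{v,v'\}$, are joined by an edge~$uv$ of~$G$. Take a leaf~$x$ in the first, a leaf~$z$ in the second, and a leaf~$y$ in a third component. Suppose that neither $(x,y)$ nor $(z,y)$ is good.

By~(i), every automorphism of~$N_{xy}$ maps $\{u,u'\}$ to itself. So, by~(iv), $x$ is not solitary and some automorphism~$\sigma$ of~$N_{xy}$ swaps $u$ and~$u'$. Likewise, $z$ is not solitary and some automorphism~$\tau$ of~$N_{zy}$ swaps $v$ and~$v'$. By~(ii), $\sigma$ fixes $v$ and~$v'$, while $\tau$ fixes $u$ and~$u'$. Applying $\sigma$, $\tau$ and~$\sigma\tau$ to the edge~$uv$ shows that $u,u',v,v'$ are pairwise adjacent in~$G$. Since $G$ is connected and 3-regular, it has no other vertices. This contradicts the existence of a third component.
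\end{proof}

\section{Low-level networks}\label{sec:low}

\begin{theorem}\label{thm:main}
A binary level-$k$ phylogenetic network with at least $\max\{5,2k-3\}$ leaves has leaf-reconstruction number at most~2.
\end{theorem}
\begin{proof}
If the network is decomposable, apply Theorem~\ref{thm:decomp}. Otherwise $|W|\leq 2k-2\leq n+1$ by~\eqref{eq:count}, and Lemmas~\ref{lem:exists} and~\ref{lem:good} apply.
\end{proof}

Taking $k=4$ gives the main theorem of~\cite{vIM}.

\begin{corollary}
A binary level-4 phylogenetic network with at least five leaves has leaf-reconstruction number at most~2.
\end{corollary}

\section{Discussion}\label{sec:discuss}

We have shown that the level-4 theorem follows from the inequality $|W|\leq n+1$, with no need to know the generators. As noted in~\cite{vIM}, the numbers five and two in that theorem cannot be lowered. The three binary trees on four leaves have the same $X$-deck, and a binary tree with at least five leaves is never determined by one element of its deck.

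We do not know whether the bound $2k-3$ can be lowered for larger~$k$. At level~5, Theorem~\ref{thm:main} leaves open only the simple networks with five or six leaves. Here the leaf graph can have several path components, and it would be interesting to see whether a good pair still exists.

Finally, Theorem~\ref{thm:main} shows that a binary network with $n\geq5$ leaves that is not leaf-reconstructible has level at least $n/2+2$. In the examples of~\cite{EvIJ}, the value of $|E|-|V|$ is exponential in~$n$, and the authors ask whether it could be linear. Our argument does not settle that question.

\begin{thebibliography}{9}

\bibitem{b90}
B.~Bollob\'as, \emph{Almost every graph has reconstruction number three}, J. Graph Theory 14 (1990), 1--4.

\bibitem{bh77}
J.~A. Bondy and R.~L. Hemminger, \emph{Graph reconstruction---a survey}, J. Graph Theory 1 (1977), 227--268.

\bibitem{EvIJ}
P.~L. Erd\H{o}s, L.~van Iersel and M.~Jones, \emph{Not all phylogenetic networks are leaf-reconstructible}, J. Math. Biol. 79 (2019), 1623--1638.

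\bibitem{farhadian}
A.~Farhadian, \emph{Reconstruction of graphs via asymmetry}, arXiv:1611.01609.

\bibitem{huson}
D.~H. Huson, R.~Rupp and C.~Scornavacca, \emph{Phylogenetic Networks: Concepts, Algorithms and Applications}, Cambridge University Press, 2010.

\bibitem{vIM}
L.~van Iersel and V.~Moulton, \emph{Leaf-reconstructibility of phylogenetic networks}, SIAM J. Discrete Math. 32 (2018), 2047--2066. Section numbers refer to arXiv:1701.08982.

\bibitem{muller}
V.~M\"uller, \emph{Probabilistic reconstruction from subgraphs}, Comment. Math. Univ. Carolinae 17 (1976), 709--719.

\end{thebibliography}

\end{document}
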